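# Highly Occupied Modes Imply Compressibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** For lattice bosons, spins and fermion pairs with a conserved charge, we bound the whole spectrum of the one-particle density matrix by the equation of state. In a ground state, the total occupation in excess of $O(1/\Delta)$ per mode is at most a constant times the number of particles absorbed per unit chemical potential over a window of width $\Delta$. The inequality is optimal up to constants. It shows that condensation at a single density, even fragmented or generalized condensation, forces a positive thermodynamic charge susceptibility. It also turns algebraic order into a power-law bound on the equation of state. For a single condensate we extend the conclusion to hard spheres in the continuum. Together with a recent proof of condensation, this shows that the dilute hard-sphere Bose gas has a Lipschitz continuous chemical potential.

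---

Phase coherence restricts the response of a quantum system to its chemical potential. Tasaki and Watanabe [1] proved that a ground state with off-diagonal long-range order (ODLRO) has a charge gap at most of the order of the inverse volume. Their inequality concerns one orbital and one added or removed particle. To reach the thermodynamic susceptibility they assume ODLRO throughout an interval of densities. In the continuum they need an integrable pair potential.

In this Letter we prove an inequality for all orbitals at once, for any window of chemical potentials, and for any state. Their bound corresponds to a window in which no particle enters the system. Other windows give information when the gap vanishes, and when no orbital is macroscopically occupied. A second theorem treats hard cores in the continuum.

The closest precedent for our method is due to Aizenman, Lieb, Seiringer, Solovej and Yngvason [2]. For hard-core lattice bosons at half filling, they bounded the energy density by a parabola. They projected the ground state so as to select a phase, and then rotated it. We borrow this two-step idea. Our new step is to measure arbitrarily many modes weakly and to make the rotation depend on all the outcomes, at a cost proportional to the number of modes.

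*Lattice boson systems.*—On the bosonic Fock space over a finite set $\Lambda$, consider the Hamiltonian of [1],

$$
H=\sum_{x,y}t_{xy}a_x^\dagger a_y+\sum_x\frac{U_x}{2}n_x(n_x-1)+\sum_{x,y}\frac{V_{xy}}{2}n_xn_y .\tag{1}
$$

Here $t$ is Hermitian, $V$ is real and symmetric with $V_{xx}=0$, and $\hat N=\sum_xn_x$. Fix chemical potentials $\mu_1<\mu_2$ and put $\Delta=\mu_2-\mu_1$. We assume that there are constants $0<u\le w\le J$ such that $|\mu_1|,|\mu_2|\le J$ and, for every $x$,

$$
\sum_y|t_{xy}|\le J,\qquad U_x+\sum_y|V_{xy}|\le w,\qquad U_x-\sum_y\max(-V_{xy},0)\ge u .\tag{2}
$$

The last condition prevents collapse. We need neither translation invariance nor a finite range. We set $D=26Jw/u$.

Let $\Omega(\mu)$ be the lowest eigenvalue of $H-\mu\hat N$, and define

$$
K_\mu=H-\mu\hat N-\Omega(\mu)\ge0,\qquad \mathcal K=K_{\mu_1}+K_{\mu_2}.
$$

For a given state, $\mathcal E=\langle\mathcal K\rangle$ measures how far it is from being a ground state at both chemical potentials. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of its one-particle density matrix $\gamma_{xy}=\langle a_x^\dagger a_y\rangle$.

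Put $X_x=a_x+a_x^\dagger$, and $X(z)=\sum_xz_xX_x$ for real $z$. The model enters the proof through two operator inequalities, which we derive later. The *response bound* states that, for every real $z$,

$$
\Delta\,X(z)\le2\mathcal K+2D\|z\|^2 ,\tag{3}
$$

where $\|z\|^2=\sum_x|z_x|^2$. The *noise bound* states that, for every centered real Gaussian vector $\xi$ with $\mathbb E\,\xi_x^2\le1$ for all $x$,

$$
\mathbb E\,e^{-iX(\xi)}\mathcal K\,e^{iX(\xi)}\le2\mathcal K+2D\,\mathbb E\|\xi\|^2 .\tag{4}
$$

We can now state the main inequality, with $(s)_+=\max(s,0)$.

**Theorem 1.**—*Every state with $\langle\hat N^2\rangle<\infty$ satisfies*

$$
\sum_j\Big(\lambda_j-\frac{6D}{\Delta}\Big)_+\le\frac{32D}{\Delta^2}\,\mathcal E .\tag{5}
$$

Take first a ground state of $K_\mu$ with $\mu_1<\mu<\mu_2$, and let $N_i$ be the particle number of a ground state of $K_{\mu_i}$. The variational principle gives $\langle K_{\mu_i}\rangle\le(\mu_i-\mu)(N_i-\langle\hat N\rangle)$. Hence $N_1\le\langle\hat N\rangle\le N_2$ and $\mathcal E\le\Delta(N_2-N_1)$, so that

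$$
\sum_j\Big(\lambda_j-\frac{6D}{\Delta}\Big)_+\le32D\,\frac{N_2-N_1}{\mu_2-\mu_1}.\tag{6}
$$

In particular, *at most $6(N_2-N_1)$ orbitals have occupation above $12D/\Delta$.*

If the canonical ground state energies $E_N$ are convex in $N$, we may take $\mu_1=E_N-E_{N-1}$ and $\mu_2=E_{N+1}-E_N$. Then $\Delta$ is the charge gap and $\mathcal E=0$ in the $N$-particle ground state. Thus $\Delta\lambda_1\le6D$, which is the theorem of [1] up to the constant.

*Thermodynamic limit.*—Take a sequence of lattices with $u,w,J$ fixed, and assume that the pressure $p(\nu)=-\lim\Omega(\nu)/|\Lambda|$ exists. The energy density is $e(\rho)=\sup_\nu\{\nu\rho-p(\nu)\}$. Fix $\mu$ with $|\mu|<J$, and consider states with

$$
\langle K_\mu\rangle=o(|\Lambda|),\qquad\langle\hat N\rangle/|\Lambda|\to\rho .
$$

By the equivalence of ensembles [3], this includes canonical ground states when $\mu$ is a subgradient of $e$ at $\rho$. For $\{\mu_1,\mu_2\}=\{\mu,\mu+h\}$ we have

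$$
\mathcal E/|\Lambda|\to g(h):=p(\mu+h)-p(\mu)-\rho h .
$$

The function $g$ is convex and nonnegative. It obeys $g(h)\le|h|\,|\rho(\mu+h)-\rho|$, where $\rho(\nu)$ is any subgradient of $p$ at $\nu$.

Define the generalized condensate density

$$
\eta_{\rm g}=\lim_{\lambda\uparrow\infty}\limsup_{\Lambda}\frac1{|\Lambda|}\sum_j(\lambda_j-\lambda)_+ .
$$

ODLRO, that is $\lambda_1\ge\eta|\Lambda|$, implies $\eta_{\rm g}\ge\eta$. But $\eta_{\rm g}$ also counts a condensate spread over many modes, none of them macroscopically occupied, as in [4]. Theorem 1 gives

$$
g(h)\ge\frac{\eta_{\rm g}}{32D}\,h^2\qquad\text{whenever }|\mu+h|\le J .\tag{7}
$$

We draw three conclusions.

(i) *Condensation at one density implies compressibility.* Let $\eta_{\rm g}>0$ and $h_0=J-|\mu|$. Convexity extends (7) to $g(h)\ge\eta_{\rm g}h_0|h|/32D$ for $|h|\ge h_0$. The Legendre transform then yields

$$
0\le e(\rho+\delta)-e(\rho)-\mu\delta\le\frac{8D}{\eta_{\rm g}}\,\delta^2
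\qquad\text{for }|\delta|\le\frac{\eta_{\rm g}h_0}{32D}.\tag{8}
$$

So $e$ is differentiable at $\rho$, and the charge susceptibility $\chi=1/e''(\rho)$ is at least $\eta_{\rm g}/16D$ if it exists. Nothing is assumed about neighboring densities. Conversely, a gapless state with $\chi=0$, such as a Mott glass [5], has no condensate of any of these kinds.

(ii) *Doping bounds the condensate.* Suppose that the density equals $\rho_0$ on a plateau of width $\Delta_0$ inside $[-J,J]$. Choosing $\mu+h$ at the far end of the plateau, we find

$$
\eta_{\rm g}\le32D\,|\rho-\rho_0|/\Delta_0 .\tag{9}
$$

(iii) *Algebraic order bounds the equation of state.* Let $\Lambda\subset\mathbb Z^d$ contain disjoint cubes $B$ of side $\ell$. With any coefficients $|\zeta_x|\le1$, put

$$
O_B=\sum_{x\in B}\zeta_xa_x,\qquad\eta(\ell)=\limsup_\Lambda\frac1{|\Lambda|\ell^d}\sum_B\langle O_B^\dagger O_B\rangle .
$$

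The vectors $\ell^{-d/2}\zeta1_B$ are orthogonal and have norm at most one. Hence $\ell^{-d}\sum_B\langle O_B^\dagger O_B\rangle\le\lambda_1+\dots+\lambda_m$, where $m\le|\Lambda|/\ell^d$ is the number of cubes. By (5),

$$
\eta(\ell)\le\frac{6D}{|h|\,\ell^d}+32D\,\frac{|\rho(\mu+h)-\rho|}{|h|}.\tag{10}
$$

Suppose that $\eta(\ell)\ge c\,\ell^{-\alpha}$ for large $\ell$, with $0\le\alpha<d$. Taking $\ell=\lceil(12D/c|h|)^{1/(d-\alpha)}\rceil$, we obtain, for small $h$ of either sign and some $c'>0$,

$$
|\rho(\mu+h)-\rho|\ge c'\,|h|^{d/(d-\alpha)} .\tag{11}
$$

At the tip of a Mott lobe in $d=3$, the nonrigorous scaling theory [6] predicts $\alpha=2$ and a density change of order $h^3$ up to logarithms. This is exactly the exponent in (11).

*Proof of Theorem 1.*—Averaging the state over the rotations $e^{i\theta\hat N}$ changes neither $\gamma$ nor $\mathcal E$, and a cutoff on $\hat N$ can be removed at the end. We may therefore assume that the state is a finite mixture of vectors with definite particle numbers. In the Schrödinger representation all vectors below are then Schwartz functions, and the inequalities are read as quadratic form inequalities on such functions.

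The matrix

$$
\Gamma_{xy}=\langle X_xX_y\rangle=\gamma_{xy}+\langle a_xa_y^\dagger\rangle
$$

is real and symmetric. It satisfies $\Gamma\ge\gamma$, because the last term is positive semidefinite. Let $f_1,\dots,f_m$ be real orthonormal eigenvectors for its $m$ largest eigenvalues. The operators $Q_j=X(f_j)$ commute with each other, and

$$
\Sigma:=\sum_{j=1}^m\langle Q_j^2\rangle\ge\lambda_1+\dots+\lambda_m .
$$

We measure the $Q_j$ with Gaussian noise of variance $s=3D/\Delta$. The measurement operator for the outcome $r\in\mathbb R^m$ is

$$
M_r=\prod_{j=1}^m(2\pi s)^{-1/4}\exp\Big[-\frac{(r_j-Q_j)^2}{4s}\Big].
$$

It satisfies

$$
\int M_r^2\,dr=1,\qquad\int r_jM_r^2\,dr=Q_j,\qquad\int r_j^2M_r^2\,dr=Q_j^2+s .\tag{12}
$$

Plancherel's theorem in the variable $r$ gives

$$
\int\langle M_r\mathcal KM_r\rangle\,dr=\mathbb E\,\big\langle e^{-iX(\xi)}\mathcal Ke^{iX(\xi)}\big\rangle ,
$$

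where $\xi=\sum_jk_jf_j$ and the $k_j$ are independent centered Gaussians of variance $1/4s$. We have $\mathbb E\,\xi_x^2\le1/4s\le1$ and $\mathbb E\|\xi\|^2=m/4s$. Thus (4) implies

$$
\int\langle M_r\mathcal KM_r\rangle\,dr\le2\mathcal E+\frac{Dm}{2s}.\tag{13}
$$

For each outcome we now choose the field $z=(\Delta/4D)\sum_jr_jf_j$ in (3). We multiply by $M_r$ on both sides, take the expectation value, and integrate over $r$. By (12) and (13),

$$
\frac{\Delta^2}{4D}\,\Sigma\le4\mathcal E+\frac{Dm}{s}+\frac{\Delta^2}{8D}(\Sigma+ms).
$$

Therefore

$$
\lambda_1+\dots+\lambda_m\le m\Big(s+\frac{8D^2}{\Delta^2s}\Big)+\frac{32D}{\Delta^2}\mathcal E\le\frac{6D}{\Delta}\,m+\frac{32D}{\Delta^2}\mathcal E .
$$

Taking $m$ to be the number of eigenvalues above $6D/\Delta$ proves (5). ∎

*Derivation of (3) and (4).*—Since $n_x$ is unbounded, we first prove a local density bound. For $|\mu|\le J$ and numbers $0\le\omega_x\le4J$,

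$$
\sum_x\omega_xn_x\le K_\mu+\frac{7J}{u}\sum_x\omega_x .\tag{14}
$$

By (2), the operator $H'=H-\mu\hat N-\sum_x\omega_xn_x$ has a ground state with a definite particle number. In that state $\langle a_x^\dagger[H',a_x]\rangle'\ge0$, which gives

$$
U_x\langle n_x^2\rangle'+\sum_yV_{xy}\langle n_xn_y\rangle'\le(U_x+\mu+\omega_x)\langle n_x\rangle'+\sum_y|t_{xy}|\,|\langle a_x^\dagger a_y\rangle'| .
$$

Choose $x$ to maximize $\langle n_x^2\rangle'$, and call the maximum $R^2$. By the Schwarz inequality, the left side is at least $uR^2$ and the right side at most $7JR$. Thus $\langle n_y\rangle'\le R\le7J/u$ for every $y$. The lowest eigenvalue of $H'$ is consequently at least $\Omega(\mu)-(7J/u)\sum_x\omega_x$, which is (14).

For complex $z$, let $W_z=\exp\sum_x(z_xa_x^\dagger-\bar z_xa_x)$. Then $W_z^\dagger a_xW_z=a_x+z_x$ and $W_{i\xi}=e^{iX(\xi)}$. Write

$$
\mathcal A_z(O)=\tfrac12\big(W_z^\dagger OW_z+W_{-z}^\dagger OW_{-z}\big).
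$$

With $v_{xy}=V_{xy}+U_x\delta_{xy}$ and $c_x=\bar z_xa_x+z_xa_x^\dagger$, substitution gives

$$
\mathcal A_z(K_\mu)=K_\mu+\sum_{x,y}(t_{xy}-\mu\delta_{xy})\bar z_xz_y+\frac12\sum_{x,y}v_{xy}\big\{2n_x|z_y|^2+{:}c_xc_y{:}+|z_x|^2|z_y|^2\big\},
$$

where the colons denote normal ordering. We use $v_{xy}\,{:}c_xc_y{:}\le|v_{xy}|(c_x^2+c_y^2)/2$ and $c_x^2\le|z_x|^2(4n_x+2)$ to obtain

$$
\mathcal A_z(K_\mu)\le K_\mu+\sum_x\omega_x(z)n_x+3J\|z\|^2+\frac w2\sum_x|z_x|^4 .\tag{15}
$$

Here $\omega_x(z)=2w|z_x|^2+\sum_y|v_{xy}||z_y|^2$. These weights satisfy $\omega_x(z)\le3w\max_y|z_y|^2$ and $\sum_x\omega_x(z)\le3w\|z\|^2$.

To prove (4), average (15) over $z=i\xi$. We have $\mathbb E\,\xi_x^4\le3\,\mathbb E\,\xi_x^2$ and $\mathbb E\,\omega_x(i\xi)\le3J$. Hence (14) bounds the average by

$$
2K_\mu+\big(21Jw/u+\tfrac92J\big)\mathbb E\|\xi\|^2\le2K_\mu+D\,\mathbb E\|\xi\|^2 .
$$

Adding the cases $\mu=\mu_1,\mu_2$ gives (4).

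To prove (3), note that $K_{\mu_1}-K_{\mu_2}=\Delta\hat N+\text{const}$, and that $W_z^\dagger\hat NW_z=\hat N+X(z)+\|z\|^2$ for real $z$. Displacing the two nonnegative operators in opposite directions gives

$$
0\le W_{-z}^\dagger K_{\mu_1}W_{-z}+W_z^\dagger K_{\mu_2}W_z=\mathcal A_z(\mathcal K)-\Delta X(z).\tag{16}
$$

Split $z=z'+z''$, where $z''$ is the restriction of $z$ to $\mathcal L=\{x:z_x^2>J/w\}$. For $z'$ we use (16) and (15). For $z''$ we use $\Delta\le2J$, $z_xX_x\le z_x^2+n_x+\frac12$, and $|\mathcal L|\le(w/J)\|z''\|^2$. Together these give

$$
\Delta X(z)\le\sum_{i=1,2}\Big\{K_{\mu_i}+\sum_x\big(\omega_x(z')+J1_{\mathcal L}(x)\big)n_x+\tfrac72J\|z\|^2\Big\}.
$$

The weights of $n_x$ are at most $4J$, and their sum is at most $3w\|z\|^2$. By (14), each brace is at most $2K_{\mu_i}+D\|z\|^2$. This proves (3).

*Quantum spin systems and lattice fermion systems.*—Let the local Hilbert spaces be finite dimensional, and let $H=\sum_Zh_Z$ commute with an on-site charge $\hat N=\sum_xn_x$. Let $o_x$ be on-site operators with $\|o_x\|\le1$ and $[n_x,o_x]=-q\,o_x$, where $q>0$. For fermions, $h_Z$ and $o_x$ are even. Put

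$$
\gamma_{xy}=\langle o_x^\dagger o_y\rangle,\qquad J=\max_x\sum_{Z\ni x}|Z|\,\|h_Z\|,\qquad D=8J+4q\max_i|\mu_i| .
$$

*Then (5) holds with $\Delta$ replaced by $q\Delta$.*

Indeed, let $X_x=o_x+o_x^\dagger$ and $G=\sum_x(z_xo_x^\dagger-\bar z_xo_x)$. Then

$$
\|[[h_Z,G],G]\|\le16\|h_Z\|\,|Z|\sum_{x\in Z}|z_x|^2,\qquad\|[[\hat N,G],G]\|\le8q\|z\|^2 .
$$

Taylor's formula gives $e^{-G}K_{\mu_i}e^G\le K_{\mu_i}+[K_{\mu_i},G]+D\|z\|^2$. Averaging over $z=i\xi$ proves (4), with no restriction on the variance. For real $z$ we have $[\hat N,G]=qX(z)$, so opposite displacements as in (16) prove (3) with $q\Delta$. The proof of Theorem 1 then applies without change.

Extended order operators, such as bond Cooper pairs, can be split into $k$ families, each with disjoint supports. We regard each support as one site and apply the result to each family. Since $\gamma\le k\bigoplus_c\gamma^{(c)}$, where $\gamma^{(c)}$ is the block of the $c$th family, (5) holds with the threshold multiplied by $k$ and the right side by $k^2$.

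*Optimality.*—Take decoupled clusters of spins $1/2$, with arbitrary even sizes $L_j$. Let $\mathbf S_j$ be the total spin of a cluster, and set

$$
H=\sum_j\frac{2(S_j^{(3)})^2-\mathbf S_j^2}{L_j},\qquad\hat N=\sum_jS^{(3)}_j,\qquad o_x=S_x^- .
$$

After dropping a constant, $J\le3$ for all sizes. For $|\mu|\le1$, each cluster in the ground state has maximal spin, and $S_j^{(3)}$ is an integer nearest to $\mu L_j/4$. At $\mu=0$, each cluster contributes the eigenvalue $(L_j+2)/4$ to $\gamma$, and all other eigenvalues are below $1/4$.

Take $\mu_2=-\mu_1=\Delta/2\le1$. A cluster contributes nothing to $N_2-N_1$ if $\Delta L_j<4$, and at most $\Delta L_j/2$ otherwise. Hence

$$
\frac{N_2-N_1}{\Delta}\le2\sum_{j:\,\lambda_j\ge1/\Delta}\lambda_j\le4\sum_j\Big(\lambda_j-\frac1{2\Delta}\Big)_+ .
$$

This is (6) reversed, with different constants. It holds for every $\Delta\le2$ and every prescribed list of large eigenvalues from $\{1,\frac32,2,\dots\}$. Within this class of models, only the constants in (6) can be improved.

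*Hard spheres in the continuum.*—Consider bosons on a three-dimensional torus $\Lambda$, in units where the hard-core diameter and $\hbar^2/2m$ equal one. Let

$$
H=\sum_i\big(-\nabla_i^2+v(x_i)\big)+\sum_{i<j}v_{\rm int}(x_i,x_j),
$$

with Dirichlet conditions at $|x_i-x_j|=1$. We assume $|v|\le\bar v$ and $|v_{\rm int}(x,y)|\le\bar v|x-y|^{-4}$, which allows optical lattices and van der Waals tails. We again assume that $p$ exists. The double commutator used in [1] is infinite in this setting.

**Theorem 2.**—*Consider a sequence of $N$-particle ground states $\Psi$ with $N/|\Lambda|\to\rho>0$ and $\langle K_\mu\rangle=o(|\Lambda|)$. Suppose that their kinetic energy is at most $\tau N$, and that the constant orbital has occupation at least $\eta|\Lambda|$ with $\eta>0$. Then*

$$
g(h)\ge\frac{\eta\,h^2}{16D}\quad\text{for }|h|\le\rho,\qquad D=C(\tau+\rho+\bar v+|\mu|),\tag{17}
$$

*where $C$ depends only on $\epsilon=\min\{1,(\eta/2000\rho\tau)^{1/2}\}$.*

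The proof is in section A of the Supplemental Material. As in (8), it follows that

$$
e(\rho+\delta)\le e(\rho)+\mu\delta+4D\delta^2/\eta\qquad\text{for }|\delta|\le\eta\rho/16D .\tag{18}
$$

For pure hard spheres of diameter $a$, condensation has recently been proved. Theorem 1.1 of the preprint [7] states that there are absolute constants $\varepsilon_0,c_0>0$ with the following property. If $\rho a^3<\varepsilon_0$, then along every sequence of ground states on the torus with $N/|\Lambda|\to\rho$, the fraction of particles in the constant orbital has limit inferior at least $c_0$. Using this result, we obtain the following in section B.

**Corollary 3.**—*There are absolute constants $c,C>0$ such that the ground state energy density of the hard-sphere Bose gas is continuously differentiable on $0<\rho<c/a^3$, and on this interval*

$$
0\le e'(\rho')-e'(\rho)\le Ca\,(\rho'-\rho)\qquad\text{for }\rho<\rho' .
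$$

Bogoliubov theory predicts $e''\simeq8\pi a$, so the bound has the expected order. The energy asymptotics [8,9] have error terms, and so control difference quotients only over sufficiently long density intervals. Corollary 3 holds on arbitrarily short ones.

*Relation to existing results.*—Wagner and Stringari [10] bounded the susceptibility of a symmetry breaking state in terms of its order parameter. Quadratic bounds on the tower of states are proved in [11,12] for up to $O(\sqrt{|\Lambda|})$ added particles. These results, like [1,2], use a single ordered mode. The arguments of [13] go in the opposite direction, from an upper bound on the susceptibility to a lower bound on fluctuations. Inequality (11) is a zero temperature analogue of the Buckingham–Gunton–Fisher inequalities [14].

The passage from (3) to (5) resembles the passage from Gaussian domination to the infrared bound [15]. If $\mathcal K$ has a zero eigenvalue, one can expand (3) around $z=0$ as in those works. In a compressible system the lowest eigenvalue of $\mathcal K$ is extensive, and such an expansion gives nothing. The measurement takes its place.

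*Discussion.*—We have shown that each highly occupied mode forces the system to absorb particles, and that the contributions of different modes add. The condensate bound (9) supports, for lattice models, the picture of Prokof'ev and Svistunov [16] that a supersolid needs vacancies or interstitials.

Our results have limitations. Theorem 1 uses the stability condition in (2) and refers to grand canonical ground state energies. The inequality of [1] needs neither, so it remains more informative for particle numbers at which $E_N$ lies above its convex hull. Our optimality example has long-range couplings, and short-range models may obey stronger bounds, especially for $\alpha\ge d$, where (11) does not apply. For hard spheres we have treated one condensate mode, and the analogue of (5) remains open.

---

# Supplemental Material

## A. Proof of Theorem 2

We work in the Fock space of configurations without overlaps, with the Dirichlet form domain $H_0^1$. The number of particles in any ball is bounded in terms of its radius. We write $O[\Phi]$ for the quadratic form of $O$. The kinetic energy is $T[\Phi]=\int\|\nabla\psi(x)\Phi\|^2dx$, and the potential energy $\mathcal U=H-T$ obeys $|\mathcal U|\le C\bar v\hat N$. Constants $C$ may depend on $\epsilon$, and $\rho\le C$ by packing.

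**The dressed order operator.** Choose a smooth radial function $0\le f\le1$ that vanishes for $|x|\le1+\epsilon/2$ and equals one for $|x|\ge1+\epsilon$. Put $f_x(y)=f(x-y)$, and let $F_y=\prod_jf(x_j-y)$ be the Jastrow factor [17]. Define

$$
b(\varphi)=\int\overline{\varphi(y)}\,F_y\psi(y)\,dy,\qquad G(\varphi)=b(\varphi)^\dagger-b(\varphi),\qquad b=b(1).
$$

If $\varphi$ is supported in a ball of fixed radius, the Schwarz inequality and the bound on the local particle number give $\|G(\varphi)\|\le C\|\varphi\|_\infty$. The operators $G(\varphi)$ and $G(\tilde\varphi)$ commute if the supports are more than a distance 2 apart. Also, $G(\varphi)$ commutes with any function of the particles outside the support of $\varphi$.

The relation $\psi(x)F_y=f(x-y)F_y\psi(x)$ yields

$$
\psi(x)G(\varphi)=G(\varphi f_x)\psi(x)+\varphi(x)F_x .\tag{A.1}
$$

For a constant $z\in\mathbb C$, let $G=G(z)=zb^\dagger-\bar zb$. This operator preserves smooth functions with compact support in the allowed configurations, and (A.1) shows that it is bounded in the $H^1$ norm at fixed volume. Thus $\Phi_t=e^{tG}\Phi$ is smooth in $t$ in the form domain.

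The dressing preserves the condensate. For a function $\phi$ vanishing on the unit ball, integration along rays gives

$$
\int_{|x|<1+\epsilon}|\phi|^2\le4\epsilon^2\int_{|x|<2}|\nabla\phi|^2 .
$$

At most 125 particles lie within distance 2 of a point. Applying the inequality to the first particle around each of the others, we get

$$
\int\|(1-F_y)\psi(y)\Psi\|^2dy\le500\,\epsilon^2\,T[\Psi]\le\big(\tfrac14\eta+o(1)\big)|\Lambda| .
$$

By assumption $\|\int\psi(y)\Psi\,dy\|\ge\sqrt\eta\,|\Lambda|$. The triangle and Schwarz inequalities therefore give

$$
\|b\Psi\|\ge\big(\tfrac12\sqrt\eta-o(1)\big)|\Lambda| .\tag{A.2}
$$

**The cost of a displacement.** Write $O'=[O,G]$ and $A_x=G(z(1-f_x))$. By (A.1),

$$
\psi'(x)=zF_x-A_x\psi(x),\qquad\psi''(x)=z(F_x'-A_xF_x)+(A_x^2-A_x')\psi(x).
$$

We have $\|F_x\|+\|\nabla F_x\|\le C$ and $\|A_x\|+\|\nabla A_x\|\le C|z|$. In a commutator with any of these four operators, $G$ may be restricted to the ball of radius 5 around $x$. Each prime thus costs a factor $C|z|$. For normalized $\Phi$ it follows that

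$$
\begin{aligned}
\|\nabla\psi'(x)\Phi\|&\le C|z|\big(\|(\nabla F_x)\Phi\|+\|\psi(x)\Phi\|+\|\nabla\psi(x)\Phi\|\big),\\
\|\nabla\psi''(x)\Phi\|&\le C|z|^2\big(1+\|\psi(x)\Phi\|+\|\nabla\psi(x)\Phi\|\big).
\end{aligned}
$$

Since $|\nabla F_x|^2$ is at most $C$ times the number of particles within distance 2 of $x$, we also have $\int\|(\nabla F_x)\Phi\|^2dx\le C\hat N[\Phi]$. We insert these bounds into

$$
\partial_t^2T[\Phi_t]=2\int\Big\{\|\nabla\psi'(x)\Phi_t\|^2+\operatorname{Re}\big\langle\nabla\psi(x)\Phi_t,\nabla\psi''(x)\Phi_t\big\rangle\Big\}dx .
$$

With $Y[\Phi]=T[\Phi]/\rho+\hat N[\Phi]+\rho|\Lambda|$, the result is

$$
\big|\partial_t^2T[\Phi_t]\big|\le C|z|^2\Big(T[\Phi_t]+\hat N[\Phi_t]+\sqrt{|\Lambda|\,T[\Phi_t]}\Big)\le C|z|^2\,Y[\Phi_t].\tag{A.3}
$$

For the other terms, divide $\Lambda$ into cells of side between 1 and 2. The part of $\mathcal U$ belonging to two cells at distance $r$ has norm at most $C\bar v(1+r)^{-4}$. Its double commutator with $G$ involves a bounded number of cells. Summing over cells, and arguing likewise for $\hat N$, we find

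$$
\|\mathcal U''\|\le C\bar v|z|^2|\Lambda|,\qquad\|\hat N''\|\le C|z|^2|\Lambda| .\tag{A.4}
$$

Consequently $|\partial_t^2Y[\Phi_t]|\le C_1|z|^2Y[\Phi_t]/\rho$ for some constant $C_1$. Suppose that $C_1|z|^2\le\rho$. Then $y(t)=Y[\Phi_t]+Y[\Phi_{-t}]$ obeys $\ddot y\le y$ and $\dot y(0)=0$, so $y(t)\le y(0)\cosh t$. Integrating (A.3) and (A.4) twice gives

$$
K_\mu[\Phi_1]+K_\mu[\Phi_{-1}]\le2K_\mu[\Phi]+C|z|^2\big\{Y[\Phi]+(\bar v+|\mu|)|\Lambda|\big\}.\tag{A.5}
$$

**The variational estimate.** Let $X=b+b^\dagger$, and take the trial state of Horsch and von der Linden [18],

$$
\Xi=\frac1{\sqrt2}\Big(\Psi+\frac{X\Psi}{\|X\Psi\|}\Big).
$$

Because $\Psi$ has a definite particle number, $\Xi$ is normalized, $|\hat N[\Xi]-N|\le1$, and $X[\Xi]=\|X\Psi\|\ge\|b\Psi\|$. For $z=i$ we have $G=iX$, and $H\Psi=E_N\Psi$ gives

$$
H[X\Psi]-E_N\|X\Psi\|^2=\tfrac12\,\partial_t^2H[\Psi_t]\big|_{t=0}=O(|\Lambda|),
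$$

by (A.3) and (A.4). With (A.2), this shows that $H[\Xi]=E_N+O(1/|\Lambda|)$. Hence

$$
K_\mu[\Xi]=o(|\Lambda|),\qquad Y[\Xi]\le\big(\tau+2\rho+C\bar v+o(1)\big)|\Lambda| ,
$$

where the second bound uses $|\mathcal U|\le C\bar v\hat N$.

Now let $z$ be real, with $hz\ge0$ and $C_1z^2\le\rho$. Since $[\hat N,G]=zX$, (A.4) gives

$$
\big|\hat N[\Xi_1]-\hat N[\Xi]-zX[\Xi]\big|\le Cz^2|\Lambda| .
$$

As in (16), we start from

$$
0\le K_\mu[\Xi_{-1}]+K_{\mu+h}[\Xi_1]=K_\mu[\Xi_{-1}]+K_\mu[\Xi_1]-h\hat N[\Xi_1]+\Omega(\mu)-\Omega(\mu+h).
$$

We use (A.5) and (A.2), divide by $|\Lambda|$, and pass to the limit. For $|h|\le\rho$ we obtain

$$
g(h)\ge\tfrac12\sqrt\eta\,hz-Dz^2 ,
$$

with $D$ as in (17). Finally we choose $z=h\sqrt\eta/4D$. Since $\eta\le\rho$, $|h|\le\rho$ and $D\ge C\rho$, this choice satisfies $C_1z^2\le\rho$ once the constant in $D$ is large enough. This proves (17). ∎

## B. Proof of Corollary 3

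Set $a=1$ and $\bar v=0$. The thermodynamic limit exists, and $e$ is convex and Legendre dual to $p$ [3]. Dyson's upper bound [8] gives $0\le e(\rho)\le C\rho^2$ for small $\rho$. We may therefore take $\tau=C\rho$, and every subgradient $\mu$ of $e$ at $\rho$ satisfies $0\le\mu\le e(2\rho)/\rho\le C\rho$.

By [7] we may take $\eta=c_0\rho/2$. For sufficiently small $\rho$ this gives $\epsilon=1$, so $D\le C\rho$ with an absolute constant. Then (18) gives

$$
e(\rho+\delta)\le e(\rho)+\mu\delta+C_2\delta^2
$$

for all sufficiently small $|\delta|$, with $C_2$ independent of $\rho$.

Thus the continuous function $e(\rho)-C_2\rho^2$ lies locally below a supporting line at every small $\rho$, and so it is concave. Since $e$ is convex, it is continuously differentiable, and $e'$ has Lipschitz constant at most $2C_2$. Restoring $a$ by scaling completes the proof. ∎
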